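\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\pb}{\mathbf{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\DRev}{DRev}

\title{When Are Deterministic Prices Optimal for Private Demands?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A buyer values $n$ units of a good at $v\min\{n,d\}$, and the seller knows only the joint distribution of $v$ and $d$. Devanur, Haghpanah and Psomas proved that lotteries cannot raise revenue if the distribution of $v$ given each $d$ has decreasing marginal revenue. We replace their hypothesis by one that is \emph{necessary and sufficient}. A family of value distributions makes deterministic pricing optimal, whatever the demands and their probabilities, if and only if its members share a \emph{window}: an interval of prices on which every revenue curve is concave, and outside of which no curve has anything to gain. For instance, a family of exponential distributions has this property exactly when its means are within a factor of $2$ of each other. We also find the cost of having no hypothesis at all: with $k$ possible demands, the worst ratio between randomized and deterministic revenue is exactly $k$. Finally, we show that the characterization cannot be refined into an efficient test for a given instance, or for a given list of demands and marginals, unless $\mathrm{P}=\mathrm{NP}$.
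\end{abstract}

\section{Introduction}

Storage, computing time and mobile data are sold to customers who differ in two ways: in what a unit is worth to them, and in how many units they can use. The seller observes neither. She would like to publish a list with one price for each quantity. This paper asks when she loses nothing by doing so.

We use the multi-unit pricing model of \citet{DHP}. A buyer of type $(v,d)$ values $n$ units at $v\min\{n,d\}$; we call $d$ her \emph{demand}. The type is drawn from a known distribution, supply is unlimited, and the seller may offer any menu of lotteries. Three types are enough to make a lottery useful.

\begin{example}[A lottery beats every price list]\label{ex:lottery}
The type is $(2,1)$ with probability $\frac12$, and $(1,2)$ or $(3,2)$ with probability $\frac14$ each. Offer one unit for $2$, two units for $5$, and a ticket for $\frac12$ that wins two units with probability $\frac14$. The three types can be assigned the single unit, the ticket and the pair, respectively, and the revenue is $\frac{19}{8}$. Now take a price list. If it sells no bundle for $2$ or less, it earns at most $\frac64$. Otherwise the two types with demand $2$ pay at most $0+5$, $1+4$ or $2+2$, according to whether $(1,2)$ buys zero, one or two units. So a price list earns at most $\frac{18}{8}$.
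\end{example}

The main theorem of \cite{DHP} rules out such examples under \emph{decreasing marginal revenue} (DMR). Call the distribution of $v$ given a demand a \emph{marginal}, and call $R(z)=z\Pr[v\ge z]$ its revenue curve. DMR asks that all the revenue curves be concave on one interval $[0,\bar V]$ that contains all the supports.\footnote{This is the form of the hypothesis that the proof in \cite{DHP} uses. The common interval matters: by Theorem~\ref{thm:gap}, concavity of each curve on its own support does not even give a constant factor approximation.} This is restrictive. It excludes every exponential distribution, and every pair of uniform distributions with different upper endpoints.

Call a family of value distributions \emph{safe} if deterministic pricing is optimal whenever all marginals belong to the family. In these terms, \cite{DHP} shows that the DMR distributions on $[0,\bar V]$ form a safe family. \textbf{Our first contribution is to determine all safe families.} They are the families whose members have a common \emph{window}, a notion we describe below. We assume neither densities nor bounded values. The sufficiency half holds for infinitely many demands, and lets the window move with the demand.

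\paragraph{Closely Related Work}
\citet{MV} studied these valuations when buyers cannot overstate their demand, under a monotonicity assumption on virtual values. The FedEx problem of \citet{FGKK} has the same one-sided incentive constraints; they solve it for all distributions by ironing revenue curves in value space. \citet{DHP} allow misreports in both directions. Besides the DMR theorem, they prove that revenue is concave in the price list under DMR, and they show by an example that a monotone hazard rate is not enough for determinism. \citet{DGSSW} carry the DMR theorem over to single-minded buyers, and show that without DMR an optimal multi-unit menu can be arbitrarily large.

\paragraph{Comparison.}
To our knowledge, DMR has remained the general sufficient condition for this model, and the results on necessity have been individual counterexamples. We construct a counterexample inside \emph{every} family that violates our condition. Our sufficiency proof refines an idea of \cite{DHP}. The necessity proof is the main technical part of the paper.

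\paragraph{The Window Condition}
Informally, $[L,H]$ is a window for a distribution if it contains a monopoly price, the revenue curve touches its concave envelope over $[0,H]$ at every point of $[L,H]$, and no price above $H$ earns more than $H$ does. Subject to these bounds, the curve may have any shape outside the window. DMR is the case $L=0$, $H=\bar V$. At the other extreme, $[r,r]$ is a window whenever $r$ is a monopoly price.

\begin{example}[Exponential and uniform values]\label{ex:exp}
Let $F_s$ be exponential with mean $s$, or uniform on $[0,2s]$. Its revenue curve is $ze^{-z/s}$, or $z(1-z/(2s))_+$. In both cases $s$ is the only monopoly price, the curve is nonincreasing beyond $s$, and it is concave on $[0,2s]$ but on no interval $[s,H]$ with $H>2s$. If $\sup S\le 2\inf S$, then $[0,\sup S]$ is a window for all of $\{F_s:s\in S\}$. Otherwise there is no common window, since it would have to contain $S$. So the family is safe if and only if $\sup S\le2\inf S$.
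\end{example}

\paragraph{Our Approach.}
A mechanism presents each demand with a measure on per unit prices. For sufficiency, we read one price per demand off these measures, as \cite{DHP} do at the top of the support, but we truncate at both ends of the window. For necessity, we first show that a safe family remains safe under mixtures and under lexicographic objectives. We then use members with extreme monopoly prices as \emph{anchors}. Two low anchors and one high anchor force every deterministic mechanism to charge a fourth group of buyers a price of our choice, while a lottery can still spread that price out. Safety then implies concavity at the chosen price.

\subsection{Beyond the window condition}

\textbf{Our second contribution is to show what happens without the condition.} With $k$ demands, deterministic pricing earns at least a $1/k$ fraction of the optimum, simply by serving the best single demand. We prove that this cannot be improved for any $k$. The ratio is unbounded even when all marginals are uniform on intervals, and so have monotone hazard rates.

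Our characterization concerns families, and a particular instance may have a deterministic optimum without having a window. One could hope for a finer criterion, which looks at the whole instance, or at least at which marginal goes with which demand. We prove that the first question is NP-hard and the second is coNP-hard.

\paragraph{Techniques and Difficulties}
The lower bound uses widely separated value scales, a device from \citet{BCKW} and \citet{HN19}. A price list can sell each unit at only one scale. Lotteries let the $k$ demands take turns, each raising its allocation slightly at a scale of its own. The hardness results encode Subset Sum in the constraint that a larger bundle cannot cost less than a smaller one.

\subsection{Other Related Work}

\citet{Myerson} showed that a posted price is always optimal for one buyer and one unit. For several goods, \citet{DDT} give duality certificates of optimality, and \citet{HN17} list the characterization of the distributions with a deterministic optimum as an open problem. \citet{BM} give sufficient conditions for determinism with two identical units. DMR also appears in work on budgets \cite{CG} and on costly participation \cite{GILL}. \citet{CRTT} study the wider class of totally ordered items. They prove that optimal item pricing is strongly NP-hard there, and that it is a constant factor approximation to the best \emph{buy-many} mechanism. Our benchmark is the unrestricted optimum.

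\section{Model and Main Results}\label{sec:model}

An \emph{instance} consists of demands $d_1<d_2<\cdots$, their probabilities $q_i>0$, which we call \emph{weights}, and marginals $F_i$ on $[0,\infty)$. The types with demand $d_i$ form \emph{class} $i$. Every value distribution in this paper has finite positive mean, and we assume $\E[vd]<\infty$. The number $k$ of demands is finite, except that Theorem~\ref{thm:sufficient} also allows infinitely many. Demands and bundles are integers. As a tool we also use the \emph{divisible} model, in which they are real numbers.

A \emph{mechanism} is a menu of lotteries over bundles, with nonnegative prices, that includes the empty bundle for free. Each type takes an option that maximizes expected value minus price, and ties go to the seller. This is the menu form of the incentive compatible and individually rational mechanisms of \cite{DHP}. With finitely many demands, we cap bundles at $d_k$ and take the menu to be closed; this cannot lower revenue. A mechanism is \emph{deterministic} if each option is a single bundle, of any size. We write $\Rev$ and $\DRev$ for the supremum of expected revenue over all mechanisms and over deterministic ones. A \emph{price vector} $\pb$, with $0\le p_1\le p_2\le\cdots$, is the deterministic mechanism that sells $d_i$ units for $p_i$. Its revenue is $\Rev(\pb)$, and we put $d_0=p_0=0$.

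The revenue curve $R_F(z)=z\Pr_F[v\ge z]$ is left continuous and upper semicontinuous, and tends to $0$ at $0$ and at $\infty$. We put $R_F(\infty)=0$ and $R_i=R_{F_i}$. The curve attains its maximum $R_F^*$ on a compact set $M_F\subset(0,\infty)$ of \emph{monopoly prices}. Let $r_F^-=\min M_F$ and $r_F^+=\max M_F$.

\begin{definition}\label{def:window}
Let $0\le L\le H<\infty$. The interval $[L,H]$ is a \emph{window} for $F$ if there is a continuous concave function $\hat R$ on $[0,H]$, nondecreasing on $[0,L]$, such that
\[
R_F(z)=\hat R(z)\ \text{ for } z\in[L,H],
\qquad
R_F(z)\le\hat R(\min\{z,H\})\ \text{ for all } z\ge0 .
\]
\end{definition}

The maximum of $\hat R$ is attained in $[L,H]$, so a window always contains a monopoly price. A family $\C$ of distributions is \emph{safe} if $\Rev=\DRev$ in every instance with finitely many demands and all marginals in $\C$. Our main theorem is the following.

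\begin{restatable}{theorem}{characterization}\label{thm:main}
A family of distributions is safe if and only if some interval is a window for all of its members.
\end{restatable}

The ``if'' direction is the case of constant $L_i$ and $H_i$ in the next theorem. Taking $L_i=0$ and $H_i=\bar V$ gives the DMR theorem of \cite{DHP}.

\begin{restatable}{theorem}{sufficient}\label{thm:sufficient}
Suppose that $[L_i,H_i]$ is a window for $F_i$, that $L_i$ and $H_i$ are nonincreasing in $i$, and that $d_iL_i$ and $d_iH_i$ are nondecreasing in $i$. Let $\Pol$ be the set of price vectors with
\[
p_i\ge d_iL_i\quad\text{and}\quad p_i-p_j\le(d_i-d_j)H_i\qquad\text{for all } 0\le j<i .
\]
Then some $\pb\in\Pol$ is optimal among all mechanisms, and $\Rev(\pb)$ is concave on $\Pol$.
\end{restatable}

For example, taking $L_i=0$ and $H_i=c/d_i$ covers instances in which the \emph{total} value $vd$ is exponential in each class, with mean in $[c/2,c]$. The last two theorems concern instances without windows.

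\begin{restatable}{theorem}{gaptheorem}\label{thm:gap}
With $k$ demands, $\Rev\le k\DRev$. For any demands $d_1<\dots<d_k$, the supremum of $\Rev/\DRev$ over instances with these demands is at least $(d_1+\dots+d_k)/d_k$. Hence the worst ratio with $k$ demands is exactly $k$. Over all $k$, the ratio is unbounded even if every marginal is uniform on an interval.
\end{restatable}

\begin{restatable}{theorem}{hardness}\label{thm:hard}
(a) Deciding whether $\Rev=\DRev$ in a given instance is NP-hard, even if the demands are $1,\dots,k$, the weights are equal, and each marginal has at most two points.
(b) Given demands, and marginals with piecewise linear revenue curves, deciding whether $\Rev=\DRev$ for all weights is coNP-hard.
\end{restatable}

The proofs of three routine lemmas are in Appendix~\ref{app:proofs}.

\section{Deterministic mechanisms are optimal under the window condition}\label{sec:sufficient}

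\sufficient*

\paragraph{Mechanisms as measures on prices:}
Let $\mu_i$ be a measure on $[0,\infty]$ of total mass $d_i$. One should think of it as giving a price to each of the $d_i$ units. Define
\[
u_i(v)=\int(v-z)_+\,d\mu_i(z),\qquad x_i(v)=\mu_i[0,v],\qquad P_i=\int z\,d\mu_i(z).
\]
We call $(\mu_i)$ \emph{feasible} if for all $i$ and $v\ge0$,
\begin{equation}\label{eq:feasible}
u_i(v)\ \le\ u_{i+1}(v)\ \le\ u_i\big(v\,d_{i+1}/d_i\big).
\end{equation}
Following \cite{DHP}, we call the left inequality \emph{vertical} and the right one \emph{diagonal}. The next lemma restates their reduction to local constraints. It holds in the divisible model too.

\begin{restatable}{lemma}{reduced}\label{lem:reduced}
In any mechanism, the utility of type $(v,d_i)$ is $u_i(v)$ for some feasible $(\mu_i)$, and the expected payment in class $i$ is at most $\int R_i\,d\mu_i$. Equality holds if there are finitely many demands, and for price vectors. Conversely, every feasible $(\mu_i)$ arises from a mechanism in which equality holds.
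\end{restatable}

We record three facts. First, let
\[
g_i(v)=vd_i-u_i(v)=\int\min\{v,z\}\,d\mu_i(z).
\]
This is nondecreasing in $v$, and the diagonal constraint says that $g_{i+1}(v)\ge g_i(vd_{i+1}/d_i)$. Letting $v\to\infty$ gives $P_i\le P_{i+1}$. Second, $u_i(v)\ge(vd_i-P_i)_+$ by Jensen's inequality. Third, if $\mu_i$ and $\mu_{i+1}$ are supported in $[\alpha,\beta]$ with $\alpha>0$, then the diagonal constraint holds as soon as $d_{i+1}/d_i\ge\beta/\alpha$, because
\begin{equation}\label{eq:far}
u_{i+1}(v)\le(vd_{i+1}-\alpha d_{i+1})_+\le(vd_{i+1}-\beta d_i)_+\le u_i(vd_{i+1}/d_i).
\end{equation}

\paragraph{Rounding a mechanism:}
Assume the hypotheses of Theorem~\ref{thm:sufficient}, and let $\hat R_i$ be the function that Definition~\ref{def:window} provides for $F_i$. A price vector gives class $i$ the utility
\[
\tilde u_i(v)=\max_{0\le j\le i}\,(vd_j-p_j).
\]
Let $\tilde\mu_i$ be the corresponding measure. If $\pb\in\Pol$, then $\tilde u_i(L_i)=0$, and $\tilde u_i(v)=vd_i-p_i$ for $v\ge H_i$. So $\tilde\mu_i$ is supported in $[L_i,H_i]$, its first moment is $p_i$, and the revenue from class $i$ is $\int\hat R_i\,d\tilde\mu_i$.

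\begin{lemma}\label{lem:round}
For any feasible $(\mu_i)$, the prices $p_i=\max\{d_iL_i,\ g_i(H_i)\}$ form a vector in $\Pol$ that earns at least $\int R_i\,d\mu_i$ from every class $i$.
\end{lemma}

\begin{proof}
We have $g_{i+1}(H_{i+1})\ge g_i(H_{i+1}d_{i+1}/d_i)\ge g_i(H_i)$, so $p_i$ is nondecreasing. Fix $i$. Let $\mu'$ be the image of $\mu_i$ under $z\mapsto\min\{z,H_i\}$. Its first moment is $g_i(H_i)$, and $\int R_i\,d\mu_i\le\int\hat R_i\,d\mu'$. It suffices to prove that $\tilde u_i(H_i)=H_id_i-p_i$, which gives the upper constraints of $\Pol$, and that $\int\hat R_i\,d\mu'\le\int\hat R_i\,d\tilde\mu_i$.

Suppose first that $p_i=d_iL_i$. Since $p_j\ge d_jL_j\ge d_jL_i$ for $j\le i$, we get $\tilde u_i(v)=d_i(v-L_i)_+$, so $\tilde\mu_i$ has all its mass at $L_i$. As $g_i(H_i)/d_i\le L_i$, Jensen's inequality gives
\[
\int\hat R_i\,d\mu'\le d_i\hat R_i\big(g_i(H_i)/d_i\big)\le d_i\hat R_i(L_i).
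\]

Suppose now that $p_i=g_i(H_i)$. For $1\le j\le i$ and $v\le H_i\le H_j$,
\[
vd_j-p_j\le vd_j-g_j(H_j)\le vd_j-g_j(v)=u_j(v)\le u_i(v).
\]
Thus $\tilde u_i\le u_i$ on $[0,H_i]$, and the bundle $d_i$ gives equality at $H_i$. So $\tilde\mu_i$ and $\mu'$ are measures on $[0,H_i]$ with the same mass and first moment, and $\int(v-z)_+\,d\tilde\mu_i\le\int(v-z)_+\,d\mu'$ for $v\le H_i$. A piecewise linear concave function is an affine function minus a nonnegative combination of the functions $z\mapsto(v-z)_+$. Approximating $\hat R_i$ uniformly by such functions finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sufficient}]
The set $\Pol$ is compact in the product topology. On it, the revenue from class $i$ is continuous and at most $d_iR_i^*$, and $\sum_iq_id_iR_i^*\le\E[vd]<\infty$. So $\Rev(\pb)$ is continuous and has a maximizer in $\Pol$. By Lemmas~\ref{lem:reduced} and~\ref{lem:round}, this maximizer is optimal among all mechanisms.

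Next let $\pb,\pb'\in\Pol$ and $t\in[0,1]$. The $(t,1-t)$ mixture of their measures is feasible, and earns $t\Rev(\pb)+(1-t)\Rev(\pb')$. It has $g_i(H_i)=tp_i+(1-t)p_i'\ge d_iL_i$. So Lemma~\ref{lem:round} rounds it to $t\pb+(1-t)\pb'$ without losing revenue, which proves concavity.
\end{proof}

\section{The window condition is necessary}\label{sec:necessary}

In this section we complete the proof of the main theorem.

\characterization*

Fix a safe family $\C$, and let $\C^+$ be the set of finite mixtures of its members. We work in the divisible model, and write $\delta_z$ for a unit mass at $z$. We say that class $i$ yields \emph{full revenue} if it pays $d_iR_i^*$ in expectation, that is, if $\mu_i$ is supported in $M_{F_i}$.

\paragraph{Lexicographic objectives:}
We need two standard facts. The first comes from the usual price discounting argument (see, e.g., \cite{CHK}). For the second, compare \cite{HN26}.

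\begin{restatable}{lemma}{continuity}\label{lem:continuity}
Suppose that two instances in the divisible model can be coupled so that $\E\sup_n|v\min\{n,d\}-v'\min\{n,d'\}|\le\epsilon$. Then $\Rev'\ge(1-\eta)\Rev-2\epsilon/\eta$ for all $\eta\in(0,1)$, and likewise for $\DRev$.
\end{restatable}

\begin{restatable}{lemma}{compactness}\label{lem:compact}
Fix finitely many demands and marginals, in either model. Let $Y$ be the set of $y\in[0,\infty)^k$ such that some deterministic mechanism earns at least $y_i$ from each class $i$. Then $Y$ is compact. In particular, $\DRev$ is attained.
\end{restatable}

\begin{lemma}\label{lem:lex}
Take any real demands $0<d_1<\dots<d_k$, marginals in $\C^+$, a feasible $(\mu_i)$, and an ordering of the classes. Some deterministic mechanism has a vector of class revenues that is lexicographically at least $(\int R_i\,d\mu_i)_i$ in this ordering.
\end{lemma}

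\begin{proof}
We first show that $\Rev=\DRev$ for all weights. Write each $F_i$ as a mixture of finitely many members of $\C$, and give the $j$th component of $F_i$ its own demand $(\lceil Nd_i\rceil+j)/N$. For large $N$ these demands are distinct. Multiplying them by $N$ gives an integer instance with marginals in $\C$, where $\Rev=\DRev$. By Lemma~\ref{lem:reduced}, divisibility does not change $\Rev$, and it cannot lower $\DRev$. Both scale linearly with the demands in the divisible model. So $\Rev=\DRev$ in the perturbed instance, and by Lemma~\ref{lem:continuity} the equality persists as $N\to\infty$.

Let $\rho=(\int R_i\,d\mu_i)_i$. If $\rho$ is outside the compact convex hull of $Y$, then $q\cdot\rho>\max_{y\in Y}q\cdot y$ for some $q$. Since $\rho\ge0$ and $Y$ is closed under setting coordinates to zero, we may take $q\ge0$, and after a small perturbation $q>0$. This contradicts the first paragraph. So $\rho$ is a convex combination of points of $Y$, and the lexicographically largest of them is at least $\rho$.
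\end{proof}

The next lemma expresses the rigidity of deterministic mechanisms: a class either buys what a smaller class buys, or buys more than that class can use.

\begin{lemma}\label{lem:rigid}
In a deterministic mechanism, if $i<j$ then for every $v$ either $x_j(v)=x_i(v)$ or $x_j(v)>d_i$. In particular, $x_j\ge x_i$.
\end{lemma}

\begin{proof}
The right derivative $x_i(v)$ of $u_i$ is the largest value of $\min\{n,d_i\}$ over the best options of type $(v,d_i)$. Suppose that $x_j(v)\le d_i$. Then all best options of $(v,d_j)$ have size at most $d_i$, so they are worth the same to $(v,d_i)$, and $u_i(v)=u_j(v)$. Hence the two types have the same best options, and $x_i(v)=x_j(v)$.
\end{proof}

\paragraph{Monopoly prices do not interleave:}
If $M_F$ and $M_G$ meet, then an even mixture of $F$ and $G$ has the monopoly prices $M_F\cap M_G$. If they do not meet, we show that one set lies below the other.

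\begin{lemma}\label{lem:interleave}
If $F,G\in\C^+$ and $M_F\cap M_G=\emptyset$, then $r_F^+<r_G^-$ or $r_G^+<r_F^-$.
\end{lemma}

\begin{proof}
The two sets are compact and disjoint. So their union splits into finitely many compact blocks $K_1<K_2<\dots<K_n$, which lie alternately in one set and the other. Say $K_1\subseteq M_F$, and suppose for a contradiction that $n\ge3$. Pick $c_j\in K_j$, with $c_1=\max K_1$. Let $c_0>0$ maximize $R_G$ on $[0,c_1]$, and let $\gamma=R_G^*-R_G(c_0)>0$.

For $i\le n$, give class $i$ whichever of $F,G$ has $K_{n+1-i}$ among its monopoly prices. Give class $n+1$ the marginal $G$. Choose demands with $d_{i+1}/d_i\ge c_n/c_0$. Put $m=d_{n-1}(c_3-c_2)/(c_3-c_1)<d_{n-1}$, and
\[
\mu_i=d_i\delta_{c_{n+1-i}}\ \ (i<n),\qquad
\mu_n=m\delta_{c_1}+(d_n-m)\delta_{c_3},\qquad
\mu_{n+1}=m\delta_{c_0}+(d_{n+1}-m)\delta_{c_2}.
\]
The diagonal constraints hold by \eqref{eq:far}. We have $u_{n-1}\le u_n$ by Jensen's inequality, as $mc_1+(d_{n-1}-m)c_3=d_{n-1}c_2$. The other vertical constraints hold because prices fall and masses grow. Classes $1,\dots,n$ yield full revenue, and class $n+1$ falls short of it by $m\gamma$.

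By Lemma~\ref{lem:lex}, some deterministic mechanism gets full revenue from classes $1,\dots,n$ and falls short by at most $m\gamma$ in class $n+1$. In this mechanism, let $\ell_i$ be the least point in the support of the measure of class $i$. The vertical constraints give $\ell_1\ge\dots\ge\ell_n$, and these points lie alternately in $M_F$ and $M_G$. So $\ell_{n-1}\in K_2$ and $\ell_n\in K_1$, and hence $x_{n-1}(c_1)=0<x_n(c_1)$. By Lemma~\ref{lem:rigid}, $x_{n+1}(c_1)\ge x_n(c_1)>d_{n-1}$. So class $n+1$ falls short by more than $d_{n-1}\gamma>m\gamma$, a contradiction.
\end{proof}

\paragraph{Testing a curve with anchors:}
A \emph{low anchor} is a number $r_G^+$ with $G\in\C^+$, and a \emph{high anchor} is a number $r_G^-$ with $G\in\C^+$. Let $\bar R_F$ be the least concave majorant of $R_F$ on $[0,\infty)$. It is continuous and nondecreasing, and agrees with $R_F$ on $M_F$.

\begin{lemma}\label{lem:low}
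Let $F\in\C^+$, and let $a<r_F^-$ be a low anchor. Then $R_F(a)=\bar R_F(a)$, and $R_F(y)<R_F(a)$ for all $y<a$.
\end{lemma}

\begin{proof}
Let $a=r_G^+$. Class $1$ has demand $1$ and marginal $G$, and class $2$ has marginal $F$. Let $\nu$ be a finitely supported distribution on $(0,\infty)$ with mean $a$, and put
\[
\mu_1=\delta_a,\qquad \mu_2=\nu+(d_2-1)\delta_{r_F^-}.
\]
For large $d_2$ this is feasible, by Jensen's inequality and \eqref{eq:far}. A deterministic mechanism that gets full revenue from class $1$ has $x_2(a)\ge x_1(a)=1$. So it earns at most $\max_{[0,a]}R_F+(d_2-1)R_F^*$ from class $2$. By Lemma~\ref{lem:lex}, $\max_{[0,a]}R_F\ge\int R_F\,d\nu$. Taking the supremum over $\nu$ gives $\max_{[0,a]}R_F\ge\bar R_F(a)$. For $y<a$, the chord from $y$ to $r_F^-$ shows that $\bar R_F(a)>R_F(y)$. So the maximum is attained only at $a$, and both claims follow.
\end{proof}

The following lemma is the heart of the proof.

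\begin{lemma}\label{lem:sandwich}
Let $F\in\C^+$, let $a$ be a low anchor, and let $b>a$ be a high anchor.
\begin{enumerate}
\item[(i)] $R_F$ is concave on $[a,b)$.
\item[(ii)] If $a<z<b$ and $R_F(y)<R_F(z)$ for all $y\in(z,b]$, then $R_F(y)\le R_F(z)$ for all $y\ge z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=R_F$, $a=r_G^+$ and $b=r_{G'}^-$. Fix $z\in(a,b)$, a number $N>0$, and $\eta\ge0$ with $z(1+\eta)<b$. Let $\nu$ be a distribution on $[a,\infty)$ with mean $z(1+\eta)$. Consider the following classes and measures.
\[
\begin{array}{c|c|c|l}
i & d_i & F_i & \quad\mu_i\\ \hline
1 & N & G & N\delta_a\\
2 & N+1/b & G' & N\delta_a+\delta_b/b\\
3 & N+1/z & F & N\delta_a+\nu/z\\
4 & N+(1+\eta)/a & G & d_4\delta_a
\end{array}
\]

\emph{Feasibility.} We have $u_2(v)=\max\{0,N(v-a),vd_2-Na-1\}$, which lies between $u_1(v)$ and $u_1(vd_2/d_1)=(vd_2-Na)_+$. Next, $u_2\le u_3$, because
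\[
\frac1z\int(v-y)_+\,d\nu(y)\ge\Big(\frac vz-1-\eta\Big)_+\ge\Big(\frac vb-1\Big)_+ .
\]
Also $u_3(v)\le d_3(v-a)_+\le u_4(v)$. Since $P_3=P_4$, we have $u_4(v)=(vd_4-P_3)_+\le u_3(vd_4/d_3)$. The only remaining constraint is
\begin{equation}\label{eq:remaining}
u_3(v)\le\max\big\{0,\ N(vd_3/d_2-a),\ vd_3-Na-1\big\},
\end{equation}
which we check below for each $\nu$ that we use.

\emph{What a deterministic mechanism can do.} Assume \eqref{eq:remaining}, and apply Lemma~\ref{lem:lex} with the ordering $1,4,2,3$. Let $\mu_i^*$, $u_i^*$, $x_i^*$ and $P_i^*$ refer to the resulting deterministic mechanism. Classes $1$ and $4$ yield full revenue, so $\mu_1^*$ and $\mu_4^*$ are supported in $[0,a]$. Hence $x_2^*(a)\ge N$ and $P_3^*\le P_4^*\le Na+1+\eta$.

Class $2$ must pay at least $NR_{G'}(a)+R_{G'}^*/b$. Lemma~\ref{lem:low} gives $R_{G'}(y)<R_{G'}(a)<R_{G'}^*$ for $y<a$. Since $x_2^*(a)\ge N$, this payment is possible only if $\mu_2^*$ is $N\delta_a$ plus a measure on $M_{G'}\subseteq[b,\infty)$. In particular, $u_2^*(b)=N(b-a)$. So every bundle of at least $d_2$ units costs at least $bd_2-u_2^*(b)=Na+1$.

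Suppose that $v\le z$ and $x_3^*(v)\ne x_2^*(v)$. By Lemma~\ref{lem:rigid}, type $(v,d_3)$ buys more than $d_2$ units, so
\[
v\,x_3^*(v)-Na-1\ \ge\ u_3^*(v)\ \ge\ u_2^*(v)\ \ge\ N(v-a).
\]
Thus $v(x_3^*(v)-N)\ge1$, which forces $v=z$ and $x_3^*(z)=d_3$. We conclude that $\mu_3^*=N\delta_a+\nu^*/z$ for a distribution $\nu^*$ on $[z,\infty)$ with
\begin{equation}\label{eq:nustar}
\int y\,d\nu^*(y)\le z(1+\eta),\qquad \nu^*(\{z\})\in\{0,1\},\qquad \int R\,d\nu^*\ge\int R\,d\nu .
\end{equation}
The last inequality is the lexicographic guarantee for class $3$.

\emph{Proof of (i).} Take $\eta=0$, and let $\nu$ be any distribution with mean $z$ on an interval $[a,c]$ with $c<b$. For $v\le a$ and for $v\ge c$, \eqref{eq:remaining} is immediate. For $a\le v\le c$, use $\min\{v,y\}\ge vy/c$ for $y\le c$ to get
\[
u_3(v)\le N(v-a)+v\,(1/z-1/c).
\]
As $N\to\infty$, we have $N(d_3/d_2-1)\to1/z-1/b>1/z-1/c$. So \eqref{eq:remaining} holds for large $N$. Now \eqref{eq:nustar} forces $\nu^*=\delta_z$, and so $R(z)\ge\int R\,d\nu$. This is concavity on $[a,b)$.

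\emph{Proof of (ii).} Suppose that $s=\sup_{y>z}(R(y)-R(z))/(y-z)$ is positive. Since $R$ is bounded and upper semicontinuous, the supremum is attained at some $y^*>b$. Take $\eta>0$, and let $\nu$ be the distribution on $\{z,y^*\}$ with mean $z(1+\eta)$. Then
\[
u_3(v)\le N(v-a)_++(v/z-1)_+=\max\{0,N(v-a),vd_3-Na-1\},
\]
so \eqref{eq:remaining} holds. Also $\int R\,d\nu=R(z)+sz\eta$. In particular $\nu^*\ne\delta_z$, so $\nu^*$ has no atom at $z$. Its mean is less than $b$, so it puts positive mass on $(z,b)$. The bound $R(y)\le R(z)+s(y-z)$ holds for all $y\ge z$, and is strict on $(z,b)$. Therefore $\int R\,d\nu^*<R(z)+sz\eta$, contradicting \eqref{eq:nustar}.
\end{proof}

\paragraph{Assembling the window:}
It remains to locate the window and to deal with its endpoints.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A common window implies safety by Theorem~\ref{thm:sufficient}. Conversely, let $\C$ be safe. If its members have a common monopoly price $r$, then $[r,r]$ is a common window, with $\hat R$ constant. Otherwise, by compactness, some minimal finite subfamily has no common monopoly price. Mixing all but one of its members gives two distributions in $\C^+$ with disjoint sets of monopoly prices. Let $L$ be the infimum of the low anchors and $H$ the supremum of the high anchors. By Lemma~\ref{lem:interleave}, $L<H\le\infty$. Fix $F\in\C$, and write $R=R_F$ and $\bar R=\bar R_F$. We show that $[L,H]$ is a window for $F$.

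\emph{The left endpoint.} We claim that there are low anchors $a_t\to L$ with $R(a_t)=\bar R(a_t)$. If $r_F^->L$, this follows from Lemma~\ref{lem:low}. If $r_F^-\le L$, it suffices to find, for each low anchor $a=r_G^+$, a low anchor in $M_F\cap[L,a]$. If $r_F^+\le a$, take $r_F^+$. Otherwise $r_F^-\le a<r_F^+$, so $M_F$ meets $M_G$ by Lemma~\ref{lem:interleave}. Then take the largest monopoly price of an even mixture of $F$ and $G$. This proves the claim. By upper semicontinuity,
\[
R(L)\ge\lim_tR(a_t)=\bar R(L)\ge R(L),
\]
so these three numbers are equal.

\emph{The interior.} By Lemma~\ref{lem:sandwich}(i), $R$ is concave on each $[a_t,H)$. Since $R(a_t)\to R(L)$, it is concave on $[L,H)$. If $H$ were infinite, $R$ would be concave and nonnegative on $[L,\infty)$, hence nondecreasing there. This is impossible, since $r_F^+\ge L$ and $R(z)\to0$. So $H<\infty$. Being left continuous and upper semicontinuous, $R$ is concave and continuous on $[L,H]$.

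\emph{The right endpoint.} We claim that $R(y)\le R(H)$ for $y\ge H$. Suppose first that $r_F^+\ge H$, and let $b=r_G^-$ be any high anchor. If $r_F^-\ge b$, then $r_F^-\in M_F\cap[b,H]$. Otherwise $r_F^-<b\le r_F^+$, so $M_F$ meets $M_G$, and the smallest monopoly price of their even mixture lies in $M_F\cap[b,H]$. Letting $b\to H$ gives $H\in M_F$, which proves the claim in this case. Suppose next that $r_F^+<H$. By concavity, $R$ is strictly decreasing on $[r_F^+,H]$. For $z\in(r_F^+,H)$, choose a low anchor $a<z$ and a high anchor $b>z$. Lemma~\ref{lem:sandwich}(ii) gives $R(y)\le R(z)$ for all $y\ge z$. Letting $z\uparrow H$ proves the claim.

Finally, let $\hat R$ equal $\bar R$ on $[0,L]$ and $R$ on $[L,H]$. Since $R\le\bar R$ with equality at $L$, the slope of $\hat R$ does not increase at $L$. So $\hat R$ is concave, and it satisfies Definition~\ref{def:window}.
\end{proof}

\section{The cost of determinism without the condition}\label{sec:gap}

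\gaptheorem*

\begin{proof}
By Lemma~\ref{lem:reduced}, $\Rev\le\sum_iq_id_iR_i^*$. Selling every unit at a monopoly price of $F_i$ earns at least the $i$th term. So $\Rev\le k\DRev$.

For the lower bound, fix $\epsilon\in(0,1)$, an integer $J\ge d_k/\epsilon$, and a large $K$. Let $T=Jk$. For $1\le t\le T$, let $z_t=K^t$, and let $i(t)\in\{1,\dots,k\}$ be congruent to $t$ modulo $k$. The weights are $1/k$. The marginal $F_i$ is supported on $0$ and the points $z_t$ with $i(t)=i$, and has $\Pr[v\ge z_t]=1/z_t$ at those points. Put
\[
\mu_i=d_i\Big(\epsilon\,\delta_0+\frac{1-\epsilon}{J}\sum_{t:\,i(t)=i}\delta_{z_t}\Big).
\]
The classes take turns, so the functions $w_i=x_i/d_i$ satisfy $\epsilon\le w_{i+1}\le w_i\le w_{i+1}+1/J$. Hence $x_{i+1}-x_i\ge\epsilon(d_{i+1}-d_i)-d_i/J\ge0$, which gives the vertical constraints. With $\lambda=d_{i+1}/d_i$, we also get $u_{i+1}(v)\le\lambda u_i(v)\le u_i(\lambda v)$, the last step by convexity. So $(\mu_i)$ is feasible. Since $R_{i(t)}(z_t)=1$, we have $\Rev\ge(1-\epsilon)(d_1+\dots+d_k)/k$.

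Now take a deterministic mechanism, even in the divisible model. Type $(z_t,d_{i(t)})$ has probability at most $1/(kz_t)$. Say that it buys $n_t\le d_k$ units, and let $m_t=\max_{s\le t}n_s$, with $m_0=0$. A bundle of $m_{t-1}$ units is available for at most $d_kz_t/K$, since it is empty or a lower type buys it. So this type pays at most $d_kz_t/K+z_t(m_t-m_{t-1})$. Summing over $t$ gives $\DRev\le(1+T/K)\,d_k/k$. Letting $K\to\infty$ and then $\epsilon\to0$ proves the lower bound. For $d_i=N+i$, that bound tends to $k$ as $N\to\infty$.

For the last statement, remove the types with value $0$, which scales both revenues equally. Replace type $(z_t,d_{i(t)})$ by a class with demand $d_{i(t)}+t/N$ and value uniform on $[z_t,z_t+1/N]$. By Lemma~\ref{lem:continuity}, the ratio in the divisible model converges to the previous one as $N\to\infty$. Multiplying the demands by $N$ and requiring integer bundles can only raise it.
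\end{proof}

We do not determine the worst ratio for each fixed list of demands. For $1,\dots,k$, the theorem places it between $(k+1)/2$ and $k$.

\section{Finer characterizations are hard}\label{sec:hard}

\hardness*

Both reductions start from the NP-complete Subset Sum problem \cite{Karp}. We are given positive integers $w_1,\dots,w_n$ with sum $W$, and an integer $0<B<W$. The question is whether some of the $w_j$ sum to $B$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}(a)]
Let $a_1=nW$ and $a_{j+1}=a_j+w_j$, so that $na_{n+1}=(n+1)a_1$. Let $P=a_1+\dots+a_n+B$ and $r=P/(n+1)$. Then $a_1/2\le r<a_1$. Put $\gamma_j=n-j-\frac12$ for $0\le j\le n$, and $c_j=a_j-\gamma_jw_j\in(0,a_{j+1})$ for $1\le j\le n$. There are $n+1$ equally likely classes, with $d_j=j$. Class $j\le n$ has value $a_{j+1}$ with probability $c_j/a_{j+1}$, and value $a_j$ otherwise. Class $n+1$ has value $r$. Define
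\[
\Lambda_j(z)=R_j(z)+\gamma_{j-1}(a_j-z)_+-\gamma_j(a_{j+1}-z)_+\quad(j\le n),\qquad
\Lambda_{n+1}(z)=R_{n+1}(z)-\tfrac12(a_1-z)_+ .
\]
For $j\le n$, the function $\Lambda_j$ equals $c_j$ on $[0,a_j]$ and at $a_{j+1}$. It is $0$ beyond $a_{j+1}$, and on $(a_j,a_{j+1}]$ it has slope $c_j/a_{j+1}+\gamma_j>0$. So its set of maximizers is $[0,a_j]\cup\{a_{j+1}\}$. The only maximizer of $\Lambda_{n+1}$ is $r$; call the maximum $c_{n+1}$. For any feasible $(\mu_j)$,
\begin{align*}
\sum_jjc_j\ \ge\ \sum_j\int\Lambda_j\,d\mu_j=\sum_j\int R_j\,d\mu_j&+\gamma_0u_1(a_1)+\sum_{j=2}^n\gamma_{j-1}\big(u_j(a_j)-u_{j-1}(a_j)\big)\\
&+\tfrac12\big(u_n(a_{n+1})-u_{n+1}(a_1)\big).
\end{align*}
The extra terms on the right are nonnegative by \eqref{eq:feasible}. So $\sum_j\int R_j\,d\mu_j\le\sum_jjc_j$. Equality holds if and only if every $\mu_j$ is supported on the maximizers of $\Lambda_j$ and all the extra terms vanish.

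Given $t\in[0,1]^n$ with $\sum_jt_jw_j=B$, put
\[
\mu_j=\sum_{l\le j}\big((1-t_l)\delta_{a_l}+t_l\delta_{a_{l+1}}\big)\quad(j\le n),\qquad \mu_{n+1}=(n+1)\delta_r .
\]
On the first $n$ classes this is a mixture of price vectors with nondecreasing marginal prices. The last vertical constraint holds as $r<a_1$, and the last diagonal one holds as $P_n=P_{n+1}=P$. So $(\mu_j)$ is feasible, and it meets the conditions for equality. Taking $t_j=B/W$ shows that the bound is attained. If $t\in\{0,1\}^n$, it is attained by the price vector with $p_j=\sum_{l\le j}(a_l+t_lw_l)$ for $j\le n$ and $p_{n+1}=P$.

Conversely, suppose that $\Rev=\DRev$. By Lemma~\ref{lem:compact}, some deterministic mechanism attains the bound. For it, let $t_j=\mu_j(\{a_{j+1}\})$. The number $j-t_j=x_j(a_j)$ is an integer, and by Lemma~\ref{lem:rigid} it is at least $x_{j-1}(a_j)=j-1$. So $t_j\in\{0,1\}$. We have $u_j(a_{j+1})=u_j(a_j)+(j-t_j)w_j$, and the extra terms vanish. Therefore
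\[
\sum_{j\le n}(j-t_j)w_j=u_n(a_{n+1})=u_{n+1}(a_1)=na_{n+1}-P=\sum_{j\le n}jw_j-B,
\]
which says that $\sum_jt_jw_j=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}(b)]
Let $k=2n+2$ and $P=(n+1)B+\frac12$. The demands are
\[
d_1=1,\qquad d_{2j}=d_{2j-1}+1,\quad d_{2j+1}=d_{2j}+(n+1)w_j\quad(1\le j\le n),\qquad d_k=10Pd_{k-1}.
\]
Put $L=P/d_k=1/(10d_{k-1})$. Class $1$ has value $\frac14$ or $1$, with equal probability. The other odd classes have value $1$. For even classes, the revenue curve is $z$ on $[0,L]$, falls linearly from $L$ to $0$ on $[L,1]$, and is $0$ afterwards. We show that $\Rev>\DRev$ for some weights if and only if the Subset Sum instance has a solution.

Define the \emph{ironed instance} by replacing $R_1$ on $[0,1]$ with $\hat R_1(z)=\min\{z,\frac16+\frac z3\}$. This is again a revenue curve, and it is larger than $R_1$ on $(\frac14,1)$ and equal to it elsewhere. In the ironed instance, $[L,1]$ is a common window, and $\Pol$ is given by
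\[
p_i\ge Ld_i,\qquad p_1\le1,\qquad 0\le p_{i+1}-p_i\le d_{i+1}-d_i .
\]
For $i\ge2$, the curve $R_i$ is affine on $[L,1]$. So the ironed revenue on $\Pol$ is
\[
\Phi(\pb)=q_1\hat R_1(p_1)+\sum_{i\ge2}c_ip_i+\text{const},
\]
where $c_i$ is $q_i$ times the slope of $R_i$ on $[L,1]$. By Theorem~\ref{thm:sufficient}, $\Rev\le\max_\Pol\Phi$.

Suppose that there is no solution, and fix any weights. The hyperplane $p_1=\frac14$ cuts $\Pol$ into two polytopes, and $\Phi$ is affine on each. So $\Phi$ is maximized at a vertex $\pb$ of one of them. Suppose that $p_1\in(\frac14,1)$. Let $i$ be largest such that $p_{l+1}-p_l\in\{0,d_{l+1}-d_l\}$ for all $l<i$. Then $p_l=Ld_l$ for some $l\le i$, as otherwise we could shift $p_1,\dots,p_i$ together in both directions. Since $Ld_l\le\frac1{10}<p_1$ for $l<k$, we must have $l=k$. So $p_1$ is $P$ minus a sum of gaps between consecutive demands, and this integer sum must equal $(n+1)B$. The last gap is too large to occur in it. The $n$ unit gaps cannot occur either, by reduction modulo $n+1$. This yields a solution, a contradiction. Hence $R_1(p_1)=\hat R_1(p_1)$, and $\pb$ earns $\max_\Pol\Phi$ in the original instance. So $\Rev=\DRev$.

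Now suppose that $\sum_{j\in S}w_j=B$. Put $c_1=q_1/3$ and $C_l=c_1+\dots+c_l$. The $c_i$ are positive for odd $i$ and negative for even $i$, and the weights let us choose their magnitudes freely, up to a common factor. We can therefore arrange that $C_l=2$ for odd $l$, that $C_k=-1$, and that for $j\le n$, $C_{2j}$ is $-1$ if $j\in S$ and $1$ otherwise. Up to an additive constant,
\[
\Phi(\pb)\le\sum_ic_ip_i=C_kp_k-\sum_{l<k}C_l\,(p_{l+1}-p_l),
\]
with equality when $p_1\ge\frac14$. Consider the vector $\pb^*$ with $p_k^*=P$, with increments $p^*_{2j+1}-p^*_{2j}=(n+1)w_j$ for $j\in S$, and with all other increments zero. It has $p_1^*=p_2^*=\frac12$ and lies in $\Pol$. It is the only maximizer of the right side on $\Pol$, and hence of $\Phi$.

Take the measures of $\pb^*$, and replace $\mu_1=\delta_{1/2}$ by $\frac23\delta_{1/4}+\frac13\delta_1$. Since $\mu_2=2\delta_{1/4}$, the result is feasible, and it earns $\Phi(\pb^*)$ in the original instance. If $\Rev=\DRev$, some deterministic mechanism earns this much too. It is then optimal in the ironed instance, and satisfies $\int R_1\,d\mu_1=\int\hat R_1\,d\mu_1$. Lemma~\ref{lem:round} must round it to $\pb^*$, so $g_1(1)=\frac12$. As $d_1=1$ and bundles are integers, $\mu_1$ is a point mass, so $\mu_1=\delta_{1/2}$. But $R_1(\frac12)<\hat R_1(\frac12)$. Hence $\Rev>\DRev$.
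\end{proof}

\appendix

\section{Deferred Proofs}\label{app:proofs}

\reduced*

\begin{proof}
The utility $u_i$ of class $i$ is a maximum of affine functions of $v$ with slopes in $[0,d_i]$, and $u_i(0)=0$. Let $\mu_i[0,v]$ be its right derivative at $v$, and put the remaining mass at $\infty$. For every bundle $n$,
\[
v\min\{n,d_i\}\le v\min\{n,d_{i+1}\}\le(vd_{i+1}/d_i)\min\{n,d_i\},
\]
which gives \eqref{eq:feasible}. If type $(v,d_i)$ chooses the random bundle $A$, then $\E\min\{A,d_i\}$ is a subgradient of $u_i$ at $v$. So she pays at most
\[
vx_i(v)-u_i(v)=\int_{[0,v]}z\,d\mu_i(z).
\]
The expectation of this over $v\sim F_i$ is $\int R_i\,d\mu_i$. If the menu is closed and has bounded bundles, a limit point of the choices of types $v'\downarrow v$ is a best option at $v$ with exactly this price. Under a price vector, each class in effect chooses from a finite menu, so the same argument applies.

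Conversely, let $(\mu_i)$ be feasible. For each $(v,i)$, offer $d_i$ units with probability $x_i(v)/d_i$, and nothing otherwise, at the price $vx_i(v)-u_i(v)$. By convexity, the best of the options with index $i$ gives type $(v,d_i)$ the utility $u_i(v)$. If $j>i$, type $(v,d_j)$ values these options as $(v,d_i)$ does, so she gets at most $u_i(v)\le u_j(v)$ from them. If $j<i$, she values them as $(vd_j/d_i,d_i)$ does, so she gets at most $u_i(vd_j/d_i)\le u_j(v)$. Hence the intended option is a best one for every type.
\end{proof}

\continuity*

\begin{proof}
Take a mechanism for the first instance, and multiply its prices by $1-\eta$. This preserves determinism. Let $V$ and $V'$ be coupled valuations, extended linearly to lotteries, and let $\Delta=\sup_n|V(n)-V'(n)|$. Say that $V$ chooses $(A,p)$ from the old menu, and $V'$ chooses $(A',(1-\eta)p')$ from the new one. Then
\[
V(A)-p\ge V(A')-p',\qquad V'(A')-(1-\eta)p'\ge V'(A)-(1-\eta)p .
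\]
Adding these gives $\eta(p'-p)\ge-2\Delta$. So $(1-\eta)p'\ge(1-\eta)p-2\Delta/\eta$, and we take expectations.
\end{proof}

\compactness*

\begin{proof}
The set $Y$ is bounded. A deterministic menu is a closed subset of the compact space $[0,d_k]\times[0,\infty]$ that contains $(0,0)$. Any sequence of menus has a subsequence that converges in the Hausdorff metric, and integrality of bundles is preserved in the limit. Along this subsequence each $u_i$ converges pointwise to the utility function of the limit menu, so each $\mu_i$ converges weakly on $[0,\infty]$. Since $R_i$ is bounded and upper semicontinuous, the limit menu earns at least $\limsup\int R_i\,d\mu_i$ from class $i$. Hence $Y$ is closed.
\end{proof}

\end{document}
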